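\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ru}{\operatorname{Ru}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\amax}{a_{\max}}
\newcommand{\eps}{\varepsilon}

\title{Symplectic embeddings of long polydisks\\ and the Ruelle invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symplectic embeddings of the four-dimensional polydisk $P(a,1)$ into convex toric domains for large $a$. For a generic such domain, with volume $V$ and Ruelle invariant $\Ru$, we prove that the optimal scaling factor is $\sqrt{a/V}+\Ru/(4V)+o(1)$. This covers every irrational ellipsoid. We show that no convex toric domain can be filled by long polydisks. We also find exact optimal values, for arbitrarily large $a$, when the target is a polydisk or the intersection of a ball with a cylinder. The obstructions come from the $U$ map on filtered embedded contact homology. The embeddings come from inflation along nodal rational curves.
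\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Sharp asymptotics for embeddings of long polydisks}

How large must a four-dimensional domain be in order to contain a symplectic copy of a long polydisk? We answer this question for generic convex toric domains, with an error that tends to zero as the polydisk gets longer.

\begin{definition}
A \emph{convex region} is a nonempty compact convex set $\Omega\subset\R^2_{\ge0}$ which contains the rectangle $[0,x]\times[0,y]$ whenever it contains $(x,y)$. If $\Omega$ has positive area, then
\[
X_\Omega=\{(z_1,z_2)\in\C^2 : (\pi|z_1|^2,\pi|z_2|^2)\in\Omega\},
\]
with the standard symplectic form, is a \emph{convex toric domain}. Its volume is $V=\area(\Omega)$. We write $\partial^+\Omega$ for the closure of the part of $\partial\Omega$ off the axes. It runs from $(0,y(\Omega))$ to $(x(\Omega),0)$.
\end{definition}

\begin{example}
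The rectangle $[0,a]\times[0,b]$ gives the polydisk $P(a,b)$. The triangle with vertices $(0,0)$, $(a,0)$, $(0,b)$ gives the ellipsoid $E(a,b)$, and $B(c)=E(c,c)$ is a ball.
\end{example}

Our object of study is the function
\[
c_\Omega(a)=\inf\{c>0 : P(a,1)\text{ symplectically embeds into }X_{c\Omega}\}.
\]
Comparing volumes shows that the \emph{excess}
\[
\sigma_\Omega(a)=c_\Omega(a)-\sqrt{a/V}
\]
is nonnegative.

The corresponding problem for ellipsoids is well understood. McDuff and Schlenk \cite{MS} solved it when the target is a ball. Cristofaro-Gardiner \cite{CG} proved that the ECH capacities of \cite{Hquant} decide it for every convex toric target. Moreover, long ellipsoids are flexible. Extending \cite{MS,BH}, Edtmair \cite{Ed} showed that for any compact connected target with smooth boundary, volume is the only obstruction once the ellipsoid is long enough.

Much less is known for polydisks, where ECH capacities are not sharp. For the ball $B(1)$, Hind and Lisi \cite{HL} proved that $c_\Omega(2)=3$. Hutchings \cite{Beyond} introduced a finer combinatorial criterion and deduced that $c_\Omega(a)=2+a/2$ for $2\le a\le 12/5$. Christianson and Nelson \cite{CN} extended this to $a\le(5+\sqrt7)/3$ and explained why the criterion is unlikely to go further. Other targets and extensions of the criterion are treated in \cite{DNNWY,MST,Co}. In the sharp results for a single polydisk in these papers, the optimal embedding is an inclusion or a single fold. For large $a$, Schlenk \cite{Sc} proved by multiple folding that $c_\Omega(a)/\sqrt{a/V}\to1$. This does not say whether the excess eventually vanishes, as it does for ellipsoids, or what governs it if it does not.

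The answer involves two quantities. The first is
\[
\Ru(\Omega)=x(\Omega)+y(\Omega).
\]
When $X_\Omega$ has smooth boundary and $\partial^+\Omega$ has negative slope, Hutchings \cite{HRuelle} showed that this is the \emph{Ruelle invariant}, the average rotation of the linearized Reeb flow on $\partial X_\Omega$. For the second, let $\nu=(p,-q)$, where $p,q$ are coprime nonnegative integers. The part of $\Omega$ on which $qx+py$ is maximal is a translate of $[0,\ell_\nu]\cdot\nu$ for some $\ell_\nu\ge0$. The \emph{affine length} of $\partial^+\Omega$ is
\[
\ell(\Omega)=\sum_\nu \ell_\nu .
\]
It vanishes exactly when $\partial^+\Omega$ contains no segment of rational or infinite slope. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X_\Omega$ be a convex toric domain of volume $V$ with $\ell(\Omega)=0$. Then, as $a\to\infty$,
\[
c_\Omega(a)=\sqrt{\frac aV}+\frac{\Ru(\Omega)}{4V}+o(1).
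\]
\end{theorem}

\begin{remark}
The hypothesis holds whenever $\partial^+\Omega$ is strictly convex. It also holds for $E(b,1)$ with $b$ irrational, where the theorem reads
\[
c_\Omega(a)=\sqrt{\frac{2a}{b}}+\frac{1+b}{2b}+o(1).
\]
Equivalently, the longest polydisk of width one in $X_{c\Omega}$ has length $Vc^2-\frac12\Ru(\Omega)c+o(c)$. Up to $o(c)$, this is the number of unit lattice squares contained in $c\Omega$.
\end{remark}

Theorem \ref{thm:main} is the case $\ell(\Omega)=0$ of an estimate which holds without any hypothesis.

\begin{theorem}\label{thm:general}
For every convex toric domain $X_\Omega$,
\[
\frac{\Ru(\Omega)-\ell(\Omega)}{4V}\le\liminf_{a\to\infty}\sigma_\Omega(a)\le\limsup_{a\to\infty}\sigma_\Omega(a)\le\frac{\Ru(\Omega)+\ell(\Omega)}{4V}.
\]
Moreover, $\liminf_{a\to\infty}\sigma_\Omega(a)>0$. Thus no convex toric domain can be filled by sufficiently long polydisks.
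\end{theorem}

For some targets with rational edges our methods give exact answers. Put
\[
\amax(\Omega)=\sup\{a : c_\Omega(a)\le1\}.
\]
The function $c_\Omega$ is nondecreasing, and it is continuous because $c_\Omega(ta)\le t\,c_\Omega(a)$ for $t\ge1$. Hence $c_\Omega(a)\le c$ if and only if $a\le\amax(c\Omega)$.

\begin{theorem}\label{thm:poly}
Let $A\ge B\ge1$, and write $B=n+\beta$ with $n\in\Z$ and $0\le\beta<1$. If $X_\Omega=P(A,B)$, then
\begin{equation}\label{eq:poly}
n(A-1)+\beta\le\amax(\Omega)\le n(A-1)+n\beta+1.
\end{equation}
Consequently, if $X_\Omega=P(b,1)$ with $b>1$, then for every integer $n\ge2$,
\begin{equation}\label{eq:plateau}
c_\Omega(a)=n\qquad\text{whenever}\qquad n(n-1)b+1\le a\le n^2b-n.
\end{equation}
\end{theorem}

\begin{remark}
The interval in \eqref{eq:plateau} has length $n(b-1)-1$, so the graph of $c_\Omega$ has infinitely many horizontal steps. The excess tends to $1/2$ along their left endpoints and to $1/(2b)$ along their right endpoints. So Theorem \ref{thm:main} fails without its hypothesis.
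\end{remark}

\begin{theorem}\label{thm:trunc}
Let $n$ be a positive integer, let $c\ge2n$, and let $X_\Omega=B(c)\cap\{\pi|z_2|^2\le n\}$. Then
\[
\amax(\Omega)=nc-\frac{n(n+3)}2+1.
\]
\end{theorem}

\begin{remark}
For $n=2$ this is the folding line $c=2+a/2$ studied in \cite{HL,Beyond,CN}. That line is therefore optimal for all $a\ge4$ among embeddings confined to the cylinder of size $2$. We do not determine the second term for the round ball itself, which has $\ell(\Omega)>0$. Appendix \ref{sec:ball} explains the difficulty.
\end{remark}

\subsection{Review of convex generators}

We use the combinatorial language of \cite{Beyond,CN}.

\begin{definition}
A \emph{convex integral path} $\Lambda$ is the outer boundary of a convex region $P_\Lambda$ which is the convex hull of finitely many lattice points. It runs from $(0,y(\Lambda))$ to $(x(\Lambda),0)$. We allow $P_\Lambda$ to be a segment on an axis or the origin, in which case $\Lambda=P_\Lambda$. An edge is \emph{slanted} if it is neither horizontal nor vertical. A \emph{convex generator} is a convex integral path in which some of the slanted edges are labelled $h$ and all other edges are labelled $e$.
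\end{definition}

A path without labels is regarded as a generator with every edge labelled $e$. The horizontal path from $(0,0)$ to $(k,0)$ is denoted $e_{1,0}^k$.

Let $L(\Lambda)$ be the number of lattice points in $P_\Lambda$, and let $i(\Lambda)$ be the number in its interior. Let $m(\Lambda)+1$ be the number of lattice points on $\Lambda$, and let $h(\Lambda)$ be the number of edges labelled $h$. The \emph{ECH index} of $\Lambda$ is
\[
I(\Lambda)=2(L(\Lambda)-1)-h(\Lambda).
\]
If $P_\Lambda$ has positive area, then
\begin{equation}\label{eq:interior}
i(\Lambda)=L(\Lambda)-x(\Lambda)-y(\Lambda)-m(\Lambda).
\end{equation}

\begin{definition}
The \emph{action} of $\Lambda$ with respect to a convex region $\Theta$ is
\[
A_\Theta(\Lambda)=\sum_{(p,-q)}\ \max_{(x,y)\in\Theta}(qx+py),
\]
where the sum is over the displacement vectors $(p,-q)$ of the edges of $\Lambda$.
\end{definition}

The action is twice the mixed area of $\Theta$ and $P_\Lambda$. That is,
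\begin{equation}\label{eq:mixed}
\area(\Theta+P_\Lambda)=\area(\Theta)+A_\Theta(\Lambda)+\area(P_\Lambda).
\end{equation}
It is therefore additive under Minkowski sums and monotone under inclusions, in each of $\Theta$ and $P_\Lambda$. In particular,
\begin{equation}\label{eq:sandwich}
P_\Lambda\subset t\Omega\ \Rightarrow\ A_\Omega(\Lambda)\le2tV,\qquad
P_\Lambda\supset t\Omega\ \Rightarrow\ A_\Omega(\Lambda)\ge2tV.
\end{equation}

\begin{example}\label{ex:action}
For $P(a,b)$ the action is $b\,x(\Lambda)+a\,y(\Lambda)$. For $B(c)$ it is $c\,d(\Lambda)$, where $d(\Lambda)$ is the maximum of $x+y$ on $P_\Lambda$.
\end{example}

\subsection{An obstruction and a construction}

All of the results above follow from two statements about lattice polygons.

\begin{definition}
A \emph{flag} is a sequence of convex integral paths $\Lambda_0,\dots,\Lambda_N$ with $P_{\Lambda_{k-1}}\subset P_{\Lambda_k}$ and $L(\Lambda_k)=k+1$. Thus each step adds one lattice point.
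\end{definition}

\begin{theorem}[The flag criterion]\label{thm:flag}
Let $X_\Omega$ be a convex toric domain, and let $\Lambda_0,\dots,\Lambda_N$ be a flag with $A_\Omega(\Lambda_N)<N$. Then
\[
\amax(\Omega)\le1+\max_{1\le k\le N}\bigl(A_\Omega(\Lambda_k)-k\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:construct}
Let $X_\Omega$ be a convex toric domain. Let $\Lambda$ be a convex integral path with $x(\Lambda),y(\Lambda)>0$, and let $\Theta$ be a convex region with $P_\Lambda+\Theta\subset\Omega$. Then
\[
\amax(\Omega)\ge i(\Lambda)+A_\Theta(\Lambda).
\]
\end{theorem}

\begin{remark}
The idea behind Theorem \ref{thm:flag} is as follows. In the ECH of $P(a,1)$, the generator $e_{1,0}^k$ has action $k$, but it occurs in no boundary until the action reaches $a+k$. If $a$ is too large, this barrier forces the cobordism map to keep hitting $e_{1,0}^k$ as $k$ grows, until there is not enough action left to do so.

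The use of action windows in Floer theory to study polydisks goes back to Floer, Hofer and Wysocki \cite{FHW}; see also Gutt--Usher \cite{GU} and Siegel \cite{Si}. The role of the integer part of $B$ in Theorem \ref{thm:poly} parallels the Lagrangian link invariants of \cite{PS,CHMSS}, although we do not use them.
\end{remark}

\begin{remark}
Theorem \ref{thm:construct} is proved by inflation \cite{LM}, which was developed for singular curves in \cite{MO}. Producing embeddings from a neighborhood of a curve is an idea of Biran \cite{Bi} and Opshtein \cite{Op}. The point here is that each node of the curve lengthens the polydisk by one.
\end{remark}

\noindent\textbf{Outline of paper.} Theorem \ref{thm:flag} is proved in Section \ref{sec:ech}, and Theorem \ref{thm:construct} in Section \ref{sec:construct}. Section \ref{sec:proofs} combines them with a lattice point count to prove Theorems \ref{thm:main}, \ref{thm:general}, \ref{thm:poly} and \ref{thm:trunc}. Appendix \ref{sec:ball} discusses the ball.

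\section{Calculations with the \texorpdfstring{$U$}{U} map}\label{sec:ech}

\subsection{Preliminaries on filtered ECH}

We refer to \cite{Hnotes} for embedded contact homology (ECH), which we take with coefficients in $\Z/2$. Let $X\subset\R^4$ be a smooth star-shaped domain whose boundary has nondegenerate Reeb flow. The complex $ECC(X)$ is generated by admissible sets of Reeb orbits in $\partial X$. The differential $\partial$ and the chain map $U$ have degrees $-1$ and $-2$, and both count $J$-holomorphic currents in $\R\times\partial X$. Generators of action less than $T$ span a subcomplex $ECC^T(X)$ which is preserved by $U$. Its homology is denoted $ECH^T(X)$. We use the following two facts.
\begin{itemize}
\item[(E1)] The group $ECH_j(X)$ is $\Z/2$ for even $j\ge0$ and is zero otherwise. For $k\ge1$, the map $U\colon ECH_{2k}(X)\to ECH_{2k-2}(X)$ is an isomorphism \cite{Hnotes}.
\item[(E2)] A symplectic embedding of $X_-$ into the interior of $X_+$ induces maps $\Phi^T\colon ECH^T(X_+)\to ECH^T(X_-)$ for $T>0$. They commute with $U$ and with the maps induced by increasing $T$, and they send $[\emptyset]$ to $[\emptyset]$ \cite{HT,Hquant,Hnotes}.
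\end{itemize}

Let $v$ be an endpoint of a slanted edge of a convex generator $\Lambda$. The convex hull of the lattice points of $P_\Lambda$ other than $v$ determines a convex integral path $\Lambda\setminus v$. A generator $\Gamma$ is obtained from $\Lambda$ by \emph{rounding a corner and locally losing one $h$} if its path is $\Lambda\setminus v$ for some such $v$, the edges of $\Lambda$ not containing $v$ keep their labels, and $h(\Gamma)=h(\Lambda)-1$.

\begin{proposition}[{\cite[Lemma 5.4 and Appendix A]{Beyond}, \cite[Corollary 4.15]{Choi}}]\label{prop:model}
Let $X_\Omega$ be a convex toric domain and let $\delta>0$. Let $R$ be large, and not equal to the action of any convex generator. Then there are a star-shaped domain $X$ with nondegenerate boundary, as close to $X_\Omega$ as we wish, and a generic $J$, with the following properties.
\begin{itemize}
\item[(a)] The generators of $ECC^R(X)$ are the convex generators $\Lambda$ with $A_\Omega(\Lambda)<R$. The grading is $I(\Lambda)$, and the action differs from $A_\Omega(\Lambda)$ by less than $\delta$.
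\item[(b)] The differential $\partial\Lambda$ is the sum of all generators obtained from $\Lambda$ by rounding a corner and locally losing one $h$.
\item[(c)] Any given finite set of generators with all edges labelled $e$ consists, for $R$ large enough, of cycles which are nonzero in $ECH(X)$.
\end{itemize}
\end{proposition}

We call $X$ a \emph{model} of $X_\Omega$. By rescaling slightly, we can arrange either that $X$ lies in the interior of $X_\Omega$ or that $X_\Omega$ lies in the interior of $X$.

We recall how a model is built. First, $\partial^+\Omega$ is replaced by a nearby smooth, strictly convex curve which is almost horizontal at one end and almost vertical at the other. The torus over the point with tangent direction $(p,-q)$ is then foliated by Reeb orbits, which wind $q$ times in $\arg z_1$ and $p$ times in $\arg z_2$. The contact form is perturbed in small neighborhoods of the finitely many such tori of action less than $R$. This leaves two short orbits on each of them, which account for the edges of direction $(p,-q)$. The circles $\{z_1=0\}$ and $\{z_2=0\}$ account for the horizontal and vertical edges. A last, much smaller perturbation makes the long orbits nondegenerate. It does not change $ECC^R$, and it can be chosen to preserve any given finite set of long orbits.

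\subsection{The \texorpdfstring{$U$}{U} map on nested generators}

The next lemma is a standard consequence of intersection positivity; compare \cite{HS,Choi}.

\begin{lemma}\label{lem:nest}
The model can be chosen so that the following holds. If $\Lambda$ is a generator of $ECC^R(X)$ and $\Gamma$ occurs in $\partial\Lambda$ or in $U\Lambda$, then $P_\Gamma\subset P_\Lambda$.
\end{lemma}

\begin{proof}
Consider one of the finitely many pairs of generators with $P_\Gamma\not\subset P_\Lambda$. The inequality
\begin{equation}\label{eq:separate}
\max_{P_\Gamma}(qx+py)>\max_{P_\Lambda}(qx+py)
\end{equation}
holds on a nonempty open set of positive directions. So it holds for some coprime positive integers $p,q$ which are large enough that the corresponding torus has action greater than $R$. Having fixed such $p,q$ for each pair, choose the model so that one orbit $\gamma$ on each of these tori survives.

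The orbit of a primitive edge $(p',-q')$ has linking number $qp'$ with $\gamma$ if the edge is flatter than $(p,-q)$, and $pq'$ if it is steeper. Summing over the edges gives
\[
\operatorname{lk}(\Lambda,\gamma)=\max_{P_\Lambda}(qx+py),
\]
and likewise for $\Gamma$. A $J$-holomorphic current from $\Lambda$ to $\Gamma$ has no end on $\gamma$, and its intersection number with the holomorphic cylinder $\R\times\gamma$ is $\operatorname{lk}(\Lambda,\gamma)-\operatorname{lk}(\Gamma,\gamma)$. This is negative by \eqref{eq:separate}, so no such current exists.
\end{proof}

From now on all models are chosen as in Lemma \ref{lem:nest}.

\begin{lemma}\label{lem:U}
Let $\Lambda'$ and $\Lambda$ be convex integral paths with $P_{\Lambda'}\subset P_\Lambda$ and $L(\Lambda)=L(\Lambda')+1$. Let $T=A_\Omega(\Lambda)+\delta$, and let $R>T$ be large. Then $U[\Lambda]=[\Lambda']$ in $ECH^T(X)$.
\end{lemma}

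\begin{proof}
By monotonicity of the action, every generator whose region lies in $P_\Lambda$ belongs to $ECC^T(X)$.

Let $E_1,\dots,E_r$ be the slanted edges of $\Lambda$ in order, with $E_j$ running from $v_{j-1}$ to $v_j$. If $r=0$, let $v_0$ be the upper right corner of $P_\Lambda$, and define $\Lambda\setminus v_0$ as above. The convex integral paths inside $P_\Lambda$ with one lattice point fewer are exactly $\Lambda\setminus v_0,\dots,\Lambda\setminus v_r$. One of them is $\Lambda'$. Labelling $E_j$ by $h$ gives a generator whose boundary is $(\Lambda\setminus v_{j-1})+(\Lambda\setminus v_j)$. Hence all of these paths are homologous in $ECC^T(X)$.

By Lemma \ref{lem:nest} and the formula for $I$, we can write $U\Lambda=z+w$. Here $z$ is a sum of paths $\Lambda\setminus v_j$, and
\[
w=\sum_{1\le i<j\le r}w_{ij}\,\Lambda^{ij},
\]
where $\Lambda^{ij}$ is $\Lambda$ with $E_i$ and $E_j$ labelled $h$. Since $U\Lambda$ and $z$ are cycles, so is $w$.

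We claim that $w=0$. Fix $j\ge2$ and $0\le i\le j-2$. The edge $E_j$ does not contain $v_i$, so it is an edge of $\Lambda\setminus v_i$. Consider the generator with path $\Lambda\setminus v_i$ in which only $E_j$ is labelled $h$. Its coefficient in $\partial w$ is $w_{ij}+w_{i+1,j}$, where we set $w_{0j}=0$. Induction on $i$ gives $w_{1j}=\dots=w_{j-1,j}=0$, which proves the claim.

It follows that $U[\Lambda]$ is either $0$ or $[\Lambda']$ in $ECH^T(X)$. It is nonzero by (E1) and Proposition \ref{prop:model}(c).
\end{proof}

\subsection{Proof of the flag criterion}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Suppose the theorem fails. Then there is an $a$ with $c_\Omega(a)\le1$ and $A_\Omega(\Lambda_k)<a+k-1$ for $1\le k\le N$. After dilating $\Omega$ slightly, we may assume that $P(a,1)$ embeds into $X_\Omega$, and that for some $\delta>0$,
\begin{equation}\label{eq:window}
A_\Omega(\Lambda_k)+2\delta<a+k-1\quad(1\le k\le N),\qquad A_\Omega(\Lambda_N)+2\delta<N.
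\end{equation}
Choose a model $X_-$ in the interior of $P(a,1)$ and a model $X_+$ whose interior contains $X_\Omega$, both with this $\delta$ and with $R>N$ large. Put $T_k=A_\Omega(\Lambda_k)+\delta$, so that $T_0\le\dots\le T_N$, and define
\[
\zeta_k=\Phi^{T_k}[\Lambda_k]\in ECH^{T_k}(X_-).
\]
By (E2) and Lemma \ref{lem:U}, we have $\zeta_0=[\emptyset]$, and $U\zeta_k$ is the image of $\zeta_{k-1}$ in $ECH^{T_k}(X_-)$.

Fix $k\ge1$. By \eqref{eq:window}, a generator $\Gamma$ of $ECC^{T_k}(X_-)$ satisfies
\[
x(\Gamma)+a\,y(\Gamma)<a+k-1.
\]
So if $x(\Gamma)\ge k-1$, then $y(\Gamma)=0$ and $\Gamma$ is a power of $e_{1,0}$, which has even grading. Let $\chi_j$ denote the coefficient of $e_{1,0}^j$ in a chain. Lemma \ref{lem:nest} now gives two conclusions about $ECC^{T_k}(X_-)$.
\begin{itemize}
\item[(i)] Both $\chi_{k-1}$ and $\chi_k$ vanish on boundaries, so they are defined on $ECH^{T_k}(X_-)$.
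\item[(ii)] If $\Gamma$ is a generator and $\chi_{k-1}(U\Gamma)\ne0$, then $\Gamma=e_{1,0}^k$.
\end{itemize}

We claim that $\chi_k(\zeta_k)=1$ for all $k$. For $k=0$ this holds because $\emptyset=e_{1,0}^0$. If it holds for $k-1$, then $\chi_{k-1}(U\zeta_k)=1$ by (i), and hence $\chi_k(\zeta_k)=1$ by (ii).

In particular, $e_{1,0}^N$ belongs to $ECC^{T_N}(X_-)$. Its action with respect to $P(a,1)$ is $N$, so $N<A_\Omega(\Lambda_N)+2\delta$. This contradicts \eqref{eq:window}.
\end{proof}

\section{Embeddings from nodal rational curves}\label{sec:construct}

In this section we prove Theorem \ref{thm:construct}. Let $\Omega$, $\Lambda$ and $\Theta$ be as in its statement, and put $a=i(\Lambda)+A_\Theta(\Lambda)$. We may assume that $a>0$. Fix $c>1$. Our task is to embed $P(a,1)$ into $X_{c\Omega}$.

\subsection{A toric surface and a nodal curve}

Choose a convex region $\Theta'$ which is a Delzant polygon and has the following properties:
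\begin{itemize}
\item $A_{\Theta'}(\Lambda)>A_\Theta(\Lambda)$;
\item every inward edge normal of $P_\Lambda$ is an inward edge normal of $\Theta'$;
\item the polygon $\Delta=P_\Lambda+\Theta'$ is contained in $c\Omega$.
\end{itemize}
To obtain $\Theta'$, approximate $\Theta$ from outside by a polygonal convex region with rational slopes, and add a small multiple of $P_\Lambda+[0,1]^2$. The corners on the axes are now right angles. Make the other corners Delzant by cutting off much smaller pieces.

The polygons $\Theta'$ and $\Delta$ have the same normal fan. Let $M$ be the associated smooth projective toric surface. Let $\omega_0$ and $\omega_1$ be torus-invariant K\"ahler forms on $M$ with moment polygons $\Theta'$ and $\Delta$. Let $Z\subset M$ be the union of the toric divisors corresponding to the edges of $\partial^+\Delta$. Then $(M\setminus Z,\omega_1)$ is symplectomorphic to the interior of $X_\Delta$. So it suffices to embed $P(a,1)$ into $(M\setminus Z,\omega_1)$.

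The next lemma is familiar from the theory of Severi varieties. We include a proof.

\begin{lemma}\label{lem:curve}
There is a holomorphic immersion $\phi$ of $S=\C P^1$ into $M$ whose image $C$ has the following properties.
\begin{itemize}
\item[(a)] The singularities of $C$ are $i(\Lambda)$ transverse double points, all in the open torus.
\item[(b)] The curve $C$ meets $Z$ transversely, at smooth points of $Z$.
\item[(c)] The class of $C$ is dual to $[\omega_1]-[\omega_0]$, and $\int_C\omega_0=A_{\Theta'}(\Lambda)$.
\item[(d)] The normal bundle of $\phi$ has positive degree.
\end{itemize}
\end{lemma}

\begin{proof}
Let $n_1,\dots,n_b\in\Z^2$ be the primitive inward normals of $P_\Lambda$, each repeated according to the lattice length of its edge. They span $\R^2$ and sum to zero. For distinct $t_1,\dots,t_b\in\C$, define
\[
\phi(t)=\prod_{j=1}^b(t-t_j)^{n_j}\in(\C^*)^2 .
\]
This extends to a map $S\to M$ with $\phi(\infty)=(1,1)$. At $t_j$ it meets the divisor of $n_j$ transversely, away from the torus fixed points. A coordinate of $\phi(t_j)$ on that divisor is the value at $t_j$ of the nonconstant function $\prod_l(t-t_l)^{\det(n_j,n_l)}$. This function does not involve those $t_l$ with $n_l=n_j$. So the points $\phi(t_j)$ are distinct for generic parameters $t_1,\dots,t_b$.

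We now apply parametric transversality three times.

First, the logarithmic derivative $\sum_j n_j/(t-t_j)$ is a submersion to $\C^2$ as a function of the parameters. So generically it vanishes for no $t$. Generically we also have $\sum_jt_jn_j\neq0$, which is the corresponding condition at $t=\infty$. Thus $\phi$ is an immersion.

Second, for distinct $t,t'\in S\setminus\{t_1,\dots,t_b\}$ we have
\[
\frac{\partial}{\partial t_j}\log\frac{\phi(t)}{\phi(t')}=\xi_j(t,t')\,n_j,\qquad
\xi_j(t,t')=\frac1{t'-t_j}-\frac1{t-t_j}\ne0 .
\]
These vectors span $\C^2$. So generically all self-intersections are transverse.

Third, we exclude triple points. If $b=3$, then $P_\Lambda$ is the unit triangle and $\phi$ is injective. Suppose $b\ge4$. We may assume that no M\"obius transformation takes every $t_j$ to $[n_j]\in\C P^1$. For distinct $t,t',t''$, put $u_j=(\xi_j(t,t'),\xi_j(t,t''))$. Then $[u_j]$ is the image of $t_j$ under a M\"obius transformation which does not depend on $j$. A triple point imposes four conditions on three variables, so it suffices to show that the vectors $n_j\otimes u_j$ span $\C^2\otimes\C^2$. If they do not, there is a nonzero matrix $G$ with $n_j^TGu_j=0$ for all $j$. By our assumption $G$ is not invertible. If $G$ has rank one, then all but at most one of the $n_j$ are parallel. This is impossible, since they span and sum to zero.

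The intersection number of $C$ with a toric divisor is the lattice length of the corresponding face of $P_\Lambda$. This is also the value of $[\omega_1]-[\omega_0]$ on that divisor. Intersection numbers of such classes are twice the mixed areas of their polygons, so (c) follows from \eqref{eq:mixed}. We also get $C\cdot C=2\area(P_\Lambda)$ and $c_1(M)\cdot C=b$. The normal bundle of $\phi$ therefore has degree $b-2>0$. By adjunction the number of double points is $\area(P_\Lambda)-b/2+1$, and this equals $i(\Lambda)$ by Pick's theorem.
\end{proof}

\subsection{Inflation along the curve}

At each node of $C$ and each point of $C\cap Z$, choose holomorphic coordinates $z=(u,v)$ in which $C\cup Z=\{uv=0\}$. We modify $\omega_0$ near these points, within its K\"ahler class, so that it becomes the standard form $dd^c|z|^2$. To do so, let $\varphi$ be a local potential and let $\rho$ be a cutoff function equal to $1$ near the origin. For small $\eps'>0$, the function $\varphi+\eps'\rho\log|z|^2$ is strictly plurisubharmonic away from the origin. Take its regularized maximum with $|z|^2-K$ for a large constant $K$. We continue to call the resulting form $\omega_0$. It is still torus-invariant near the singular points of $Z$.

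Put $g=i(\Lambda)$ and $\omega_S=\phi^*\omega_0$. Mark the two preimages $p_j,p_j'\in S$ of each node, for $1\le j\le g$, and also mark the points of $\phi^{-1}(Z)$. By Lemma \ref{lem:curve}(c), we can choose a closed disk $D\subset S$ with
\begin{equation}\label{eq:disk}
\int_D\omega_S>A_\Theta(\Lambda)
\end{equation}
which contains $p_1,\dots,p_g$ in its interior and contains no other marked point.

Let $\pi_N\colon N\to S$ be the $\omega_0$-orthogonal complement of $TS$ in $\phi^*TM$. This is a Hermitian complex line bundle. Our coordinates give unit frames of $N$ near the marked points. Extend those at $p_1,\dots,p_g$ to a unit frame over a neighborhood of $D$. Choose a unitary connection for which these frames are parallel near $D$ and near the marked points. Let $\alpha$ be its angular form, normalized to have integral $1$ over each circle in a fiber. Then $d\alpha=-\pi_N^*\kappa$, where $\int_S\kappa=\deg N>0$. The form $\kappa$ is compactly supported in the complement of $D$ and the marked points, which is connected. Changing the connection by a $1$-form supported there, we can arrange that $\kappa\ge0$.

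Let $r$ be $\pi$ times the squared norm on $N$, and let $N_\eps=\{r<\eps\}$. For small $\eps$, the symplectic neighborhood theorem extends $\phi$ to an immersion $\Psi\colon N_\eps\to M$ with
\[
\Psi^*\omega_0=\pi_N^*\omega_S+d(r\alpha),
\]
whose derivative along the zero section is the identification $TS\oplus N=\phi^*TM$. We may take $\Psi$ to agree with our coordinates near the marked fibers. Indeed, if we start from a smooth immersion with this property, then the two forms already agree there, so the Moser isotopy obtained by radial integration is stationary there.

For small $\eps$, the set $\Psi^{-1}(Z)$ is the union of the fibers over $\phi^{-1}(Z)$. Also, $\Psi$ is injective except over the bidisks
\[
W_j=\{\pi|u|^2<\eps,\ \pi|v|^2<\eps\}
\]
at the nodes, each of which is covered twice. Along the zero section, the horizontal and vertical planes of $N$ map to complex lines. After shrinking $\eps$ we therefore have, on all of $N_\eps$,
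\begin{equation}\label{eq:positive}
\Psi^*\omega_l\wedge dr\wedge\alpha>0,\qquad \Psi^*\omega_l\wedge\pi_N^*\omega_S>0\qquad(l=0,1).
\end{equation}
Note that $dr\wedge\alpha$ extends smoothly over the zero section.

Let $f\colon[0,\eps)\to[0,1]$ be smooth, nonincreasing, compactly supported, and equal to $1$ near $0$. Then
\[
\tau=-f'(r)\,dr\wedge\alpha+f(r)\,\pi_N^*\kappa
\]
is a Thom form of $N$. Let $\hat\tau$ be its pushforward under $\Psi$, obtained by summing over the sheets. This is a closed form on $M$ which is dual to $C$. Define
\[
\eta_s=(1-s)(\omega_0+\hat\tau)+s\,\omega_1,\qquad 0\le s\le1.
\]

\begin{lemma}\label{lem:inflate}
The forms $\eta_s$ are cohomologous and symplectic, and they are K\"ahler near $Z$. Moreover, $P(a,1)$ symplectically embeds into $(M\setminus Z,\eta_0)$.
\end{lemma}

\begin{proof}
The forms are cohomologous by Lemma \ref{lem:curve}(c). Write $\omega_u$ and $\omega_v$ for the standard area forms in $u$ and $v$. On $W_j$ we have
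\begin{equation}\label{eq:node}
\hat\tau=|f'(\pi|u|^2)|\,\omega_u+|f'(\pi|v|^2)|\,\omega_v .
\end{equation}
Near the fibers over $\phi^{-1}(Z)$, the same formula holds with only one of the two terms. So $\eta_s$ is K\"ahler on the $W_j$ and near $Z$. On the rest of the support of $\hat\tau$ there is only one sheet. There $\hat\tau\wedge\hat\tau\ge0$, and $\omega_l\wedge\hat\tau\ge0$ by \eqref{eq:positive}. Since $(1-s)\omega_0+s\omega_1$ is K\"ahler, it follows that $\eta_s\wedge\eta_s>0$.

The disk $D$ contains only one preimage of each node, and no point of $\phi^{-1}(Z)$. So $\Psi$ embeds $N_\eps|_D=D\times\{\pi|v|^2<\eps\}$ into $M\setminus Z$. The connection is trivial over $D$. Hence, by \eqref{eq:node}, the pullback of $\eta_0$ is the product form
\[
\Bigl(\omega_S+\sum_{j=1}^g\tau_j\Bigr)+\bigl(1+|f'(\pi|v|^2)|\bigr)\,\omega_v .
\]
Here $\tau_j$ is the contribution of the other branch at the $j$th node. It is a nonnegative form on $D$ with integral $1$. By \eqref{eq:disk}, the first factor is a disk of area greater than $A_\Theta(\Lambda)+g=a$. The second is a disk of area $1+\eps$. Their product contains $P(a,1)$.
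\end{proof}

\subsection{Proof of Theorem \ref{thm:construct}}

\begin{proof}[Proof of Theorem \ref{thm:construct}]
By Lemma \ref{lem:inflate}, it suffices to find a symplectomorphism $(M,\eta_0)\to(M,\eta_1)$ which preserves $Z$.

Write $\eta_1-\eta_0=d\lambda$. Near the singular points of $Z$ all of the $\eta_s$ are torus-invariant. There $\lambda$ differs from its average over the torus by an exact form, so we may assume that $\lambda$ is invariant near these points. Define vector fields $Y_s$ by $\iota_{Y_s}\eta_s=-\lambda$. Near the singular points $Y_s$ is invariant. It is therefore tangent there to both branches of $Z$, since each branch is the fixed set of a circle.

The smooth part of $Z$ is $\eta_s$-symplectic. So we can choose functions $H_s$, vanishing on $Z$ and near its singular points, whose Hamiltonian vector fields cancel the $\eta_s$-normal component of $Y_s$ along $Z$. Adding these vector fields to $Y_s$ does not affect Moser's equation. The resulting flow preserves $Z$ and carries $\eta_0$ to $\eta_1$.
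\end{proof}

\section{On embeddings of a polydisk into a convex toric domain}\label{sec:proofs}

We prove Theorem \ref{thm:general}, and with it Theorem \ref{thm:main}, in three steps.
\begin{enumerate}
\item We count the lattice points of $t\Omega$ up to an error $o(t)$.
\item We apply Theorem \ref{thm:flag} to the flag which adds lattice points in the order in which $t\Omega$ reaches them.
\item We apply Theorem \ref{thm:construct} to the convex hull of the lattice points of $t\Omega$, for a suitable $t$.
\end{enumerate}
We abbreviate $\Ru=\Ru(\Omega)$ and $\ell=\ell(\Omega)$. Since $\Ru$ is the length of $\partial^+\Omega$ in the norm $|x|+|y|$, we have
\begin{equation}\label{eq:length}
\sum_{\nu=(p,-q)}(p+q)\,\ell_\nu\le\Ru .
\end{equation}
In particular $\ell\le\Ru$, and equality holds only if $\Omega$ is a rectangle.

\subsection{Two lemmas on lattice points}

Let $\{z\}$ denote the fractional part of $z$, and put $\psi(z)=\frac12-\{z\}$. For $\nu=(p,-q)$, let $h_\nu=\max_\Omega(qx+py)$. Let $\Lambda(t)$ be the path whose region is the convex hull of $t\Omega\cap\Z^2$, and let $L(t)=\#(t\Omega\cap\Z^2)$.

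Estimates of the following kind are classical. We give a proof because we assume no smoothness.

\begin{lemma}\label{lem:count}
As $t\to\infty$,
\[
L(t)=Vt^2+\Bigl(\frac{\Ru}2+\sum_\nu\ell_\nu\,\psi(th_\nu)\Bigr)t+o(t).
\]
\end{lemma}

\begin{proof}
Write $\Omega$ as the region under a continuous, concave, nonincreasing function $f$ on $[0,w]$, where $w=x(\Omega)$. Put $F(x)=tf(x/t)$. Counting by columns gives
\begin{equation}\label{eq:columns}
L(t)=\sum_{j=0}^{\lfloor tw\rfloor}\Bigl(F(j)+\frac12+\psi(F(j))\Bigr).
\end{equation}

Apply the trapezoid rule with unit steps to $F$, and fix $\eps>0$. The error over $[0,(w-\eps)t]$ is bounded independently of $t$, because the slope of $F$ is monotone and bounded there. The error over the remaining interval is at most $t(f(w-\eps)-f(w))+O(1)$. So the total error is $o(t)$. Also $F=tf(w)+o(t)$ on $[\lfloor tw\rfloor,tw]$. Therefore
\[
\sum_{j=0}^{\lfloor tw\rfloor}\Bigl(F(j)+\frac12\Bigr)=Vt^2+\frac{f(0)+w}2\,t+f(w)\psi(tw)\,t+o(t).
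\]
Here $f(0)+w=\Ru$, and $f(w)\psi(tw)$ is the term of the vertical direction $\nu=(0,-1)$.

It remains to sum the last term of \eqref{eq:columns}. Over a segment of direction $\nu=(p,-q)$ with $p\ge1$, we have $F(j)=(th_\nu-qj)/p$. The sum of $\psi(F(j))$ over any $p$ consecutive values of $j$ is then $\psi(th_\nu)$. So this segment contributes $\ell_\nu\psi(th_\nu)\,t+O(1)$.

Given $\eps>0$, remove from $[0,w]$ the intervals under finitely many of these segments, chosen so that the remaining rational segments have total width less than $\eps$. Call the remaining finite union of intervals $K$. Then $f'$ exists and is irrational on $K$, outside a set of measure less than $\eps$. It suffices to prove that
\begin{equation}\label{eq:equi}
\limsup_{t\to\infty}\ \Bigl|\frac1t\sum_{j/t\in K}\psi(F(j))\Bigr|\le\eps .
\end{equation}

Consider the measures $\mu_t=\frac1t\sum_j\delta_{(j/t,\,F(j))}$ on $[0,w]\times\R/\Z$, and let $\mu$ be any weak limit as $t\to\infty$. It projects to Lebesgue measure on $[0,w]$. Let $f'$ denote the right derivative. It is monotone, so for each $\theta>0$ we have $|F(j+1)-F(j)-f'(j/t)|<\theta$ for all but $o(t)$ values of $j$. The map $(x,z)\mapsto(x,z+f'(x))$ is continuous $\mu$-almost everywhere. It follows that this map preserves $\mu$. Hence the conditional measure of $\mu$ over $x$ is Lebesgue measure for almost every $x$ at which $f'(x)$ is irrational. The function $\psi$ has mean zero, is bounded by $\frac12$, and has only one discontinuity. Approximating it from above and below by continuous functions gives \eqref{eq:equi}.
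\end{proof}

\begin{lemma}\label{lem:hull}
There is a constant $t_*$ such that $(t-t_*)\Omega\subset P_{\Lambda(t)}$ for all $t\ge t_*$. Moreover, $m(\Lambda(t))\le\ell\,t+o(t)$.
\end{lemma}

\begin{proof}
Choose $t_*$ with $(1,1)\in t_*\Omega$. If $z\in(t-t_*)\Omega$, then rounding up both coordinates of $z$ gives a lattice point of $t\Omega$. So $z\in P_{\Lambda(t)}$.

It follows that $t^{-1}P_{\Lambda(t)}$ converges to $\Omega$ in the Hausdorff metric. Its edge of direction $\nu$ can accumulate only on the corresponding face of $\Omega$. So the edge of $\Lambda(t)$ of direction $\nu$ has lattice length at most $\ell_\nu t+o(t)$. For any $Q$, there are finitely many directions with $p+q\le Q$, and the edges with $p+q>Q$ have total lattice length at most $t\Ru/Q$. Let $t\to\infty$, and then let $Q\to\infty$.
\end{proof}

\subsection{Obstructing long polydisks}

\begin{proposition}\label{prop:upper}
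As $c\to\infty$,
\[
\amax(c\Omega)\le Vc^2-\frac{\Ru-\ell}2\,c+o(c).
\]
\end{proposition}

\begin{proof}
For $z$ in the first quadrant, let $\|z\|=\min\{t\ge0: z\in t\Omega\}$. List the points $z_0,z_1,\dots$ of $\Z^2_{\ge0}$ in increasing order of $\|z\|$, breaking ties by the value of $x+\sqrt2\,y$. The function $\|\cdot\|$ is convex and is nondecreasing in each coordinate. Hence $\{z_0,\dots,z_k\}$ is the full set of lattice points of a convex region $P_{\Lambda_k}$. Thus $\Lambda_0,\dots,\Lambda_N$ is a flag for every $N$.

Fix $\rho<(\Ru-\ell)/2$. By Lemma \ref{lem:count}, there is a constant $C_0$ with $L(t)\ge Vt^2+\rho t-C_0$ for all $t\ge0$. Let $k\ge1$ and $t_k=\|z_k\|$. We have $k\ge L(t)$ for every $t<t_k$, so
\[
k\ge Vt_k^2+\rho t_k-C_0 .
\]
By \eqref{eq:sandwich}, $A_{c\Omega}(\Lambda_k)\le2cVt_k$. Therefore
\[
A_{c\Omega}(\Lambda_k)-k\le(2cV-\rho)t_k-Vt_k^2+C_0\le V\Bigl(c-\frac\rho{2V}\Bigr)^2+C_0 .
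\]
The middle expression is negative for large $k$, so Theorem \ref{thm:flag} applies. It gives $\amax(c\Omega)\le Vc^2-\rho c+O(1)$. Since $\rho<(\Ru-\ell)/2$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Constructing long polydisks}

\begin{proposition}\label{prop:lower}
As $c\to\infty$,
\[
\amax(c\Omega)\ge Vc^2-\frac{\Ru+\ell}2\,c-o(c).
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$. We first show that the set of $t>0$ satisfying
\begin{equation}\label{eq:phase}
\sum_\nu\ell_\nu\,\psi(th_\nu)\ge\frac\ell2-\eps
\end{equation}
has bounded gaps. This is trivial if $\ell=0$. In general, there are a finite set of directions and a number $\theta>0$ such that \eqref{eq:phase} holds whenever $0<\{th_\nu\}<\theta$ for each of these directions. This condition says that a linear flow on a torus lies in a certain open set, and it holds for small $t>0$. A linear flow is minimal on each orbit closure, so it returns to that open set with bounded gaps.

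Given a large $c$, choose $t\le c$ satisfying \eqref{eq:phase}, with $c-t$ bounded independently of $c$. Put $\Lambda=\Lambda(t)$ and $\Theta=(c-t)\Omega$, so that $P_\Lambda+\Theta\subset c\Omega$. We have $x(\Lambda)+y(\Lambda)\le t\Ru$. So \eqref{eq:interior} and Lemmas \ref{lem:count} and \ref{lem:hull} give
\[
i(\Lambda)\ge Vt^2-\Bigl(\frac{\Ru+\ell}2+\eps\Bigr)t-o(t).
\]
By \eqref{eq:sandwich} and Lemma \ref{lem:hull},
\[
A_\Theta(\Lambda)\ge2V(c-t)(t-t_*)=V(c^2-t^2)-O(1).
\]
Add these inequalities and apply Theorem \ref{thm:construct}. Since $\eps$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proofs of the embedding theorems}

We begin with polydisk targets, since they are needed for the last assertion of Theorem \ref{thm:general}.

\begin{proof}[Proof of Theorem \ref{thm:poly}]
For the lower bound in \eqref{eq:poly}, apply Theorem \ref{thm:construct} with
\[
P_\Lambda=[0,1]\times[0,n],\qquad\Theta=[0,A-1]\times[0,\beta].
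\]

For the upper bound, build a flag as follows. First add the lattice points of $[0,n-1]\times[0,n]$ one row at a time, starting at the bottom and going through each row from left to right. Then add the columns $\{j\}\times[0,n]$ for $j=n,n+1,\dots$, each from bottom to top.

If step $k$ adds a point in row $j$ during the first stage, then $k\ge jn$. Since $A\ge n$, Example \ref{ex:action} gives
\[
A_\Omega(\Lambda_k)-k\le B(n-1)+j(A-n)\le n(A-1)+(n-1)\beta .
\]
If step $k$ adds a point in column $j\ge n$, then $k\ge j(n+1)$, and
\[
A_\Omega(\Lambda_k)-k\le nA-j(1-\beta)\le n(A-1)+n\beta .
\]
The middle expression is negative for large $j$. Theorem \ref{thm:flag} now gives \eqref{eq:poly}.

Next let $X_\Omega=P(b,1)$ and $n\ge2$. Applying \eqref{eq:poly} to $P(bn,n)$ gives $\amax(n\Omega)\ge n^2b-n$. Applying it to $P(bc,c)$ with $n-1\le c<n$ gives
\[
\amax(c\Omega)\le(n-1)bc+1<n(n-1)b+1 .
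\]
Together these prove \eqref{eq:plateau}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Fix a real number $\sigma$ and put $c=\sqrt{a/V}+\sigma$. Then
\[
a=Vc^2-2V\sigma c+V\sigma^2 .
\]
If $\sigma<(\Ru-\ell)/(4V)$, then Proposition \ref{prop:upper} gives $a>\amax(c\Omega)$ for large $a$, so $\sigma_\Omega(a)>\sigma$. If $\sigma>(\Ru+\ell)/(4V)$, then Proposition \ref{prop:lower} gives $a\le\amax(c\Omega)$ for large $a$, so $\sigma_\Omega(a)\le\sigma$. This proves the inequalities in Theorem \ref{thm:general}. When $\ell=0$ they give Theorem \ref{thm:main}.

It remains to show that $\liminf\sigma_\Omega(a)>0$. If $\Omega$ is not a rectangle, then $\Ru>\ell$ and we are done. Otherwise, after scaling and possibly exchanging the coordinates, $X_\Omega=P(b,1)$ with $b\ge1$. In the notation of \eqref{eq:poly},
\[
n(A-1+\beta)=B(A-1)+\beta(B-A+1-\beta)\le B(A-1)+\tfrac14 .
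\]
Hence $\amax(c\Omega)\le bc^2-c+\frac54$ for $c\ge1$. The argument of the first paragraph then gives $\liminf\sigma_\Omega(a)\ge1/(2b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trunc}]
Put $Q=nc-n(n+3)/2$. The region $\Omega$ is the Minkowski sum of the triangle $\{x+y\le n\}$ in the first quadrant and the segment $[0,c-n]\times\{0\}$. Taking these as $P_\Lambda$ and $\Theta$ in Theorem \ref{thm:construct} gives
\[
\amax(\Omega)\ge\frac{(n-1)(n-2)}2+n(c-n)=Q+1 .
\]

The same decomposition shows that $A_\Omega(\Lambda)=n\,d(\Lambda)+(c-n)\,y(\Lambda)$ for every path $\Lambda$. We build a flag in three stages. Each diagonal $x+y=d$ is traversed from bottom to top.

\emph{Stage 1.} For $d=1,\dots,2n-1$, add the points of the diagonal $x+y=d$ with $y\le n-1$. If $d\le n-1$, then $k\ge d(d+1)/2$ and $A_\Omega(\Lambda_k)\le cd$. If $d\ge n$, then $k\ge nd-n(n-1)/2$ and $A_\Omega(\Lambda_k)=nd+(c-n)(n-1)$. In both cases
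\[
A_\Omega(\Lambda_k)-k\le(n-1)c-\frac{n(n-1)}2=Q-(c-2n)\le Q .
\]

\emph{Stage 2.} Add $(0,n),(1,n),\dots,(n-1,n)$. Here $k\ge2n^2-n(n-1)/2$ and $A_\Omega(\Lambda_k)=n(2n-1)+(c-n)n$. So $A_\Omega(\Lambda_k)-k\le Q$.

\emph{Stage 3.} For $d=2n,2n+1,\dots$, add the points of the diagonal $x+y=d$ with $y\le n$. Here $k\ge(n+1)d-n(n+1)/2$ and $A_\Omega(\Lambda_k)=nd+(c-n)n$. So
\[
A_\Omega(\Lambda_k)-k\le Q+2n-d\le Q ,
\]
and the middle expression is negative for large $d$.

Theorem \ref{thm:flag} now gives $\amax(\Omega)\le Q+1$.
\end{proof}

\appendix

\section{Difficulties extending Theorem \ref{thm:main} to the ball}\label{sec:ball}

For $B(1)$ we have $V=1/2$, $\Ru=2$ and $\ell=1$. So Theorem \ref{thm:general} only places the limit points of $c_\Omega(a)-\sqrt{2a}$ in the interval $[1/2,3/2]$. For irrational ellipsoids near $B(1)$, Theorem \ref{thm:main} gives a limit near $1$. Our error term is not uniform in the ellipsoid, however, so this says nothing about the ball. No other choice of flag or polygon narrows the interval.

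\begin{proposition}
Let $X_\Omega=B(c)$ with $c\ge3$. Every upper bound for $\amax(\Omega)$ given by Theorem \ref{thm:flag} is at least $\frac12(c-\frac12)^2$. Every lower bound given by Theorem \ref{thm:construct} is at most $\frac12(c-\frac32)^2+1$.
\end{proposition}

\begin{proof}
Take a flag as in Theorem \ref{thm:flag}, and let $d_N=d(\Lambda_N)$. Then $cd_N<N\le d_N(d_N+3)/2$, so $d_N>2c-3\ge c$. Put $d=\lfloor c\rfloor$, and let $k$ be the first index with $d(\Lambda_k)\ge d$. Then $k=L(\Lambda_{k-1})\le d(d+1)/2$. Hence
\[
1+A_\Omega(\Lambda_k)-k\ge1+cd-\frac{d(d+1)}2\ge\frac12\Bigl(c-\frac12\Bigr)^2 .
\]

Now let $\Lambda$ and $\Theta$ be as in Theorem \ref{thm:construct}, and put $d=d(\Lambda)$. Then $\Theta$ lies in $\{x+y\le c-d\}$. Therefore
\[
i(\Lambda)+A_\Theta(\Lambda)\le\frac{(d-1)(d-2)}2+(c-d)d\le\frac12\Bigl(c-\frac32\Bigr)^2+1 .\qedhere
\]
\end{proof}

We do not know whether the excess of the ball has a limit.

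\end{document}
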